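\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}

\title{Instantaneous Control of Brownian Motion with a Positive\\ Lead Time Is Solvable in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The content of a storage system moves as a Brownian motion and is charged a convex holding cost. At a proportional cost, it can be lowered at once or raised after a fixed lead time. The state is then a function that records all outstanding orders. Xu, Zhang and Zhang showed that a state-dependent reflection is optimal, but the reflecting boundaries were left undetermined, and dynamic programming needs time exponential in a power of $1/\eps$ to reach accuracy $\eps$. We give a randomized algorithm that finds the optimal cost to within $\eps$, and implements an $\eps$-optimal policy, in time polynomial in $1/\eps$ from every initial state. We assume a smooth, strictly convex holding cost and, as those authors do, that the two adjustment regions are disjoint. We also prove that the optimal cost is $C^{2,1/16}$ along every segment of the state space, so that smooth fit holds in all directions. This regularity makes a simulation-based policy iteration converge superlinearly.
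\end{abstract}

\section{Introduction}

Take an inventory or a cash account whose content, left alone, is a Brownian motion. A controller may \emph{dispose} of content immediately, or \emph{order} content that arrives after a lead time $\ell$. The controller pays a proportional cost for each adjustment and a convex holding cost, and minimizes the expected discounted total.

For $\ell=0$, Harrison and Taksar \cite{HT} reduce the problem to finding two numbers. For $\ell>0$ the age of each outstanding order matters, and the state is a function on $[0,\ell]$. Xu, Zhang and Zhang \cite{XZZ} prove that it is optimal to reflect this function at the boundaries of two regions. The regions are defined through the unknown optimal cost, so the result does not say how to find the policy. The direct method is to review the system $n$ times per lead time. This gives an $n$-dimensional dynamic program whose error bound decays as a power of $n$, and hence a running time $\exp(\mathrm{poly}(1/\eps))$.

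We show that this curse of dimensionality can be removed: $\mathrm{poly}(1/\eps)$ operations suffice. The algorithm never stores a function of the state. It turns a routine that estimates marginal costs to accuracy $\eps$ into one with accuracy $\eps^{1+c}$, by calling the old routine $\mathrm{poly}(1/\eps)$ times. The exponents form a geometric series, so the total work is polynomial. The improvement has four steps.

(1) While no order is placed, the outstanding orders simply age. Each boundary can therefore be located by a one-dimensional optimal stopping problem. Data with error $\eps$ give a policy that loses $O(\eps^2)$.

(2) We prove that the optimal cost is $C^{2,1/16}$ along segments. Finite differences of simulated costs then give its first derivatives with error $\eps^{1+c}$. The proof shows that the optimal policies from two nearby states act at nearly the same times.

(3) The stopping problem for orders also needs the marginal holding cost at the instant when an order arrives. Finite differences cannot resolve a single instant. We use them to build a second policy, whose loss is $\eps^{2+c}$ even though its ordering boundary may be no more accurate.

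(4) We show that, with high probability, disposals react only weakly to brief errors in the order stream. Simulating the second policy therefore gives the missing marginal cost with error $\eps^{1+c}$.

Section 2 reviews earlier work, and Section 3 states the model and the two main theorems. Section 4 develops a periodic review approximation. Section 5 proves the regularity theorem, and Section 6 gives the algorithm. Section 7 treats a lead time for disposals and lists what remains open.

\section{Literature Review}

The closest work is \cite{XZZ}. From it we take the model, the use of $L^\natural$-convexity (which follows Zipkin \cite{Zip}), the monotonicity of marginal costs, and the plane of states that are reachable without adjustment. We reprove what we need in a periodic model, because our estimates must be uniform in the period. The link between singular control and optimal stopping is classical \cite{KS}. Part 4 of Lemma~\ref{l:basic} is a probabilistic form of the nondegeneracy lemma for obstacle problems \cite{Caf}.

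Second-order regularity in singular control was proved in two dimensions by Soner and Shreve \cite{SS}; see \cite{CQ} for recent finite-dimensional results. Federico, Ferrari, Riedel and R\"ockner \cite{FFRR} prove smooth fit in the direction of the control for a class of problems in Hilbert space. Gozzi and Masiero \cite{GM} obtain regularity for delayed controls that are not singular. Numerical methods include a moving boundary scheme for finite-dimensional singular control \cite{KM} and convergent Markov chain approximations for systems with delay \cite{FR}.

For inventory models with lead times and no low-dimensional state, guarantees have mostly concerned simple policies. Some are asymptotically optimal for long lead times \cite{Gol,XG}, and some are optimal within a constant factor; see \cite{TX} and its references.

Recursive simulation avoids dependence on the dimension, at a price exponential in the horizon \cite{KMN}. For convex multistage problems, gradient methods run on the fly need time $\exp(\mathrm{poly}(1/\eps))$ \cite{ZJ}. Polynomial bounds are known for discrete-time problems with finitely many actions and a fixed discount factor per step \cite{BJKK,Gri}. They do not apply here, since the discount factor per step tends to one as the accuracy increases. Two ideas behind our recursion are old: policy iteration is a form of Newton's method \cite{PB}, and smoothness lets nested calls be made at lower accuracy \cite{Gri}. We know of no earlier polynomial bound for singular control with a lead time.

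\section{Model Description}

\subsection{Problem Formulation}

A \emph{state} is a nondecreasing right-continuous function $x$ on $[0,\infty)$ that is constant on $[\ell,\infty)$. The value $x(t)$ is the current content plus the outstanding orders due by time $t$. We call $x(0)$ the \emph{content} and $x(\ell)$ the \emph{position}. Numbers are identified with constant states, $\|\cdot\|$ is the supremum norm, and $B=1+\|x\|$.

Let $W$ be a Brownian motion with drift $\mu$ and variance $\sigma^2>0$. A policy is a pair $Y=(Y^\up,Y^\dn)=(U,D)$ of adapted nondecreasing processes that vanish before time $0$. They are the cumulative orders and disposals. Extra randomization is allowed. The content and the cost are
\[
H_t=x(t)+W_t+U_{t-\ell}-D_t,\qquad
\E\int_0^\infty e^{-\gamma t}\big[h(H_t)\,dt+k^\up dU_t+k^\dn dD_t\big],
\]
where $\gamma,k^\up,k^\dn>0$. The optimal cost is $V^*(x)$.

\begin{assumption}\label{a:h}
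The function $h$ is nonnegative, and $h''$ is positive, bounded and Lipschitz. Moreover $h'(\infty)>\gamma k^\dn$ and $h'(-\infty)<-\gamma e^{\gamma\ell}k^\up$.
\end{assumption}

The slope conditions say that both adjustments are sometimes worthwhile. The slopes may be infinite, as they are for quadratic $h$. The function $V^*$ is convex and its second differences in a direction $z$ are at most $C\|z\|^2$. It therefore has directional derivatives $\partial_zV^*$, linear in $z$. An order moves the state in the direction $e=\one_{[\ell,\infty)}$, and a disposal moves it in the direction $-1$.

\begin{assumption}\label{a:gap}
At some constant state $w_0$, both $k^\up+\partial_eV^*(w_0)>0$ and $k^\dn-\partial_1V^*(w_0)>0$.
\end{assumption}

This says that the two adjustment regions are disjoint. It is the condition under which the optimal policy is constructed in \cite[Section 6]{XZZ}, where the sufficient condition $\gamma(k^\up+k^\dn)>(1-e^{-\gamma\ell})\sup h'$ is given.

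\subsection{Main Results}

We charge one unit of time for an arithmetic operation, a comparison, a biased coin flip, or an evaluation of $x$, $h$, $h'$ or an elementary function. The algorithm may depend on the model $(h,\gamma,\ell,\mu,\sigma,k^\up,k^\dn)$. Both theorems hold under Assumptions \ref{a:h} and \ref{a:gap}, with constants that depend only on the model.

\begin{theorem}\label{t:alg}
There are constants $C,p$ and a randomized algorithm that, for every state $x$ and every $\eps\in(0,1)$, uses at most $C(B/\eps)^p$ operations to do the following.
\begin{enumerate}
\item It returns a number that is within $\eps$ of $V^*(x)$ with probability at least $3/4$.
\item Observing $W$ online, it implements a policy with expected cost at most $V^*(x)+\eps$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:reg}
If $x+v$ and $x-v$ are states and $z$ is a difference of two states, then
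\[
|\partial_zV^*(x+v)+\partial_zV^*(x-v)-2\partial_zV^*(x)|\le CB\,\|z\|\,\|v\|^{17/16}.
\]
In particular, $V^*$ is $C^{2,1/16}$ along every segment of states, including those that cross the free boundaries.
\end{theorem}

After rescaling and translating, we take $\ell=1$, $\sigma=1$ and $w_0=0$.

\section{A Periodic Review System}

\subsection{The Approximation}

Let $\Delta=2^{-n}$ be small. Observe the Brownian motion each time it has moved by $\sqrt\Delta$, and assign the time $j\Delta$ to the $j$th observation. From now on $W$ denotes this random walk. Its steps are i.i.d., equal to $\pm\sqrt\Delta$, and have mean $O(\Delta)$. All times are multiples of $\Delta$, rounded if necessary. An integral $\int_s^t$ means $\Delta$ times the sum over $[s,t)$, and $dY_t=Y_t-Y_{t-\Delta}$. With these conventions the formulas of Section 3 define a periodic problem, with optimal cost $V$.

The positive constants $C$ (large) and $c$ (small) may change from line to line. They never depend on $\Delta$ or on the state. The next lemma is proved in the Appendix.

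\begin{lemma}\label{l:transfer}
We have $|V(x)-V^*(x)|\le CB^3\Delta^c$. A periodic policy with cost at most $V(x)+1$ can be converted online into a policy for the Brownian problem, at an extra cost of at most $CB^3\Delta^c$.
\end{lemma}

Write $(\sigma_sx)(t)=x(s+t)$ for the state $x$ aged by $s$. The cumulative arrivals are $A_t=x(t)+U_{t-1}$. The state just after the adjustments at time $t$ is $X_t(u)=A_{t+u}+W_t-D_t$ for $0\le u\le1$. Let $m_t(x)=\E h'(H_t)$ under the optimal policy. The marginal costs of the two adjustments are
\[
G^\up=k^\up+\partial_eV,\qquad G^\dn=k^\dn-\partial_1V .
\]

\begin{lemma}\label{l:lattice}
The following hold, even if $x$ is not monotone.
\begin{enumerate}
\item The optimal policy is unique. If $a_1\le x'-x\le a_2$ with $a_1\le0\le a_2$, then the optimal $A'_t-A_t$ and $D'_t-D_t$ lie in $[a_1,a_2]$.
\item $V$ is convex, $V(x-d)$ is submodular in $(x,d)$, and $\partial_zV(x)=\int_0^\infty e^{-\gamma t}m_t(x)z(t)\,dt$.
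\item For $i\in\{\up,\dn\}$ we have $G^i\ge0$. Under the optimal policy, $G^i(X_t)=0$ whenever $dY^i_t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are countably many decision variables, each bounded on sublevel sets of the cost. A diagonal argument and Fatou's lemma give an optimal policy. If $D$ starts from $d$ instead of $0$, the optimal cost is $V(x-d)$. The feasible $(x,d,A,D)$ form a convex lattice on which the cost is convex and submodular. Minimization preserves both properties \cite{Top}.

Strict convexity makes the optimal $H$ unique. The maximum and the minimum of two optimal policies are optimal, so they have the same $H$ and the same adjustment cost. That cost is strictly increasing in $(U,D)$, so the policies coincide. The minimizer is therefore nondecreasing in $(x,d)$ \cite{Top}. It also commutes with adding a constant to both $x$ and $d$. Comparing $(x',0)$ with $(x+a_j,a_j)$ proves part 1.

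Using the optimal policy of $x$ at $x+z$ gives $V(x+z)\le V(x)+\int e^{-\gamma t}m_tz\,dt+C\|z\|^2$. With convexity this gives the derivative. Part 3 is the first-order condition for changing a single $dY^i_t$.
\end{proof}

By part 1, $m_t$ is Lipschitz in $\|\cdot\|$, uniformly in $t$. For $z\in\{e,1\}$ it follows that
\[
|V(x'+az)-V(x')-V(x+az)+V(x)|\le Ca\int_0^\infty e^{-\gamma t}|x'-x|\,dt .
\]
Dividing by $a$ and letting $a\to0$ gives
\begin{equation}\label{e:L1}
|G^i(x')-G^i(x)|\le C\int_0^\infty e^{-\gamma t}|x'(t)-x(t)|\,dt .
\end{equation}

\subsection{Monotonicity and the Gap between the Regions}

We treat the two adjustments together, and drop the superscript $i$ when the type is fixed. Define $x'\succeq x$, read ``$x'$ is safer than $x$'', and the shifts $\oplus,\ominus$ as follows.
\begin{itemize}
\item For $i=\up$: $x'\succeq x$ if $x'-x$ has a nonnegative maximum at $1$. Also $x\oplus w=x+w$ and $\omega=W$.
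\item For $i=\dn$: $x'\succeq x$ if $x'\le x$. Also $x\oplus w=x-w$ and $\omega=-W$.
\end{itemize}
In both cases $x\ominus w=x\oplus(-w)$. By submodularity, $G$ is nondecreasing for $\succeq$. Aging preserves this order, and $\sigma_sx\preceq x$. An adjustment of type $i$ makes a state safer for type $i$ and less safe for the other type.

By Lemma~\ref{l:transfer} and the bound on second differences, $\partial_zV\to\partial_zV^*$ as $\Delta\to0$. So Assumption~\ref{a:gap}, \eqref{e:L1} and monotonicity give a constant $b\in(0,1/10)$ such that, for all small $\Delta$,
\begin{equation}\label{e:gap}
G^\up(x)>0\ \text{ if }x(1)\ge-4b,\qquad G^\dn(x)>0\ \text{ if }x(1)\le4b .
\end{equation}
Call a policy \emph{banded} if it makes at most one adjustment per period, every order leaves the position at most $-3b$, and every disposal leaves it at least $3b$. Optimal policies are banded. For every banded policy and every $q\ge1$,
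\begin{equation}\label{e:mom}
\big(\E(U_t+D_t)^q\big)^{1/q}\le|x(1)|+C_q(1+t).
\end{equation}
To see this, take a convex $\phi\ge0$ with $\phi(0)=0$, bounded $\phi''$, and $|\phi'|=1$ outside $[-b,b]$. Each unit of adjustment lowers $\phi(X_t(1))$ by one. The noise adds a martingale with steps $O(\sqrt\Delta)$ and a bounded drift.

We will often discard the event that $W$ oscillates by $b$ within a given interval of length $s\le1$. It has probability at most $Ce^{-c/s}$, and \eqref{e:mom} with the Cauchy--Schwarz inequality controls its contribution.

Write $\langle f,Y\rangle=\sum_i\E\sum_te^{-\gamma t}f^i_t\,dY^i_t$. Let $H,X$ be optimal from some state, and let $H',H''$ be the contents under two square-integrable policies $Y',Y''$ that share an initial state. Summation by parts gives
\begin{equation}\label{e:dual}
\E\int_0^\infty e^{-\gamma t}h'(H_t)(H'_t-H''_t)\,dt+\langle k,Y'-Y''\rangle=\langle G(X),Y'-Y''\rangle .
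\end{equation}

\subsection{The Stopping Problems}

Put $\gamma_\Delta=(1-e^{-\gamma\Delta})/\Delta$ and
\[
m(x)=\E\, m_{1-\Delta}(\sigma_\Delta x+W_\Delta),\qquad
g^\up(x)=\gamma_\Delta k^\up+e^{-\gamma}m(x),\qquad
g^\dn(x)=\gamma_\Delta k^\dn-h'(x(0)).
\]
Thus $m(x)$ is the marginal holding cost at time $1$ if nothing is done at time $0$. Let $\bar w$ solve $h'(\bar w)=\gamma_\Delta k^\dn$.

Both functions $g$ are Lipschitz in $\|\cdot\|$ and nondecreasing for $\succeq$. For $i=\up$, suppose that $x'\succeq x$ and $u=x'(1)-x(1)$. By Lemma~\ref{l:lattice} the disposals rise by at most $u$, so the content at time $1$ does not fall. If both positions are at most $3b$ and $W$ oscillates by less than $b$ on $[0,1]$, there is no disposal and that content rises by exactly $u$. This event has probability at least $c$. Hence for each $R'$ there is $c>0$ such that
\begin{equation}\label{e:grow}
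g(x\oplus u)\ge g(x)+cu\quad(0\le u\le b)
\end{equation}
whenever $-R'\le x(1)\le2b$ for $i=\up$, or $|x(0)|\le R'$ for $i=\dn$.

Let $\Gamma(x)=\Delta g(x)+e^{-\gamma\Delta}\E G(\sigma_\Delta x+W_\Delta)$. If no adjustment is made at $x$, then $G(x)=\Gamma(x)$. If an adjustment of type $i$ is made, then $0=G(x)=\Gamma(X_0)\ge\Gamma(x)$. So $G=\Gamma^+$ wherever \eqref{e:gap} rules out the other type. Write $Z_t=\sigma_tx+W_t$ for the uncontrolled state. For a stopping time $\theta$ before which \eqref{e:gap} rules out the other type along $Z$,
\begin{equation}\label{e:stop}
G(x)\ge\E\Big[\int_0^\theta e^{-\gamma t}g(Z_t)\,dt+e^{-\gamma\theta}G(Z_\theta)\Big],
\end{equation}
with equality if $G(Z_t)>0$ for $t<\theta$. In particular, $G^\dn(x)=0$ implies $x(0)\ge\bar w$.

Call $x$ \emph{idle} if $G(x\oplus w)>0$ for all $w>0$. By \eqref{e:gap} and \eqref{e:grow}, each optimal $X_t$ is idle for both types. The \emph{slack} of $x$ is
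\[
S(x)=\min\{w\ge0:G(x\ominus w)=0\},\qquad \bar S=S+\sqrt\Delta .
\]
If $x$ is idle, its \emph{boundary point} $x\ominus S(x)$ is idle and has $G=0$.

The process $\sqrt{1+W^2}$ has bounded drift. So for every stopping time $\theta$,
\begin{equation}\label{e:exit}
\E[e^{-\gamma\theta};|W_\theta|\ge d]\le\frac C{\min(d,d^2)}\,\E\int_0^\theta e^{-\gamma t}dt .
\end{equation}
Say that $x$ is \emph{on side} $\up$ if $x(1)\le0$, and on side $\dn$ if $x(1)\ge0$. For $x$ on side $i$ and a scale $\rho\le1$, put
\[
\vartheta=\rho^2\wedge\inf\{t:\omega_t\ge b\},\qquad
\theta=\theta(x)=\vartheta\wedge\inf\{t:G(Z_t)=0\}.
\]
We take $\rho=1$ unless stated otherwise. Since $Z_t\preceq x\oplus\omega_t$, the time $\theta$ is at most the first time $\omega$ falls to $-S(x)$. The usual survival estimate for a random walk, together with \eqref{e:exit}, gives
\begin{equation}\label{e:theta}
\pr(\theta>t)\le\frac{C\bar S(x)}{\sqrt{t+\Delta}},\qquad
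\E\theta\le C\bar S(x)\rho,\qquad
\pr(\theta=\vartheta)\le\frac{C\,\E\theta}{\rho^2}.
\end{equation}
Let $x'$ be on the same side, let $Z'_t=\sigma_tx'+W_t$, and let $0\le u\le b$. Applying \eqref{e:stop} to both states gives our main tool:
\begin{equation}\label{e:comp}
G(x'\oplus u)-G(x)\ge\E\int_0^\theta e^{-\gamma t}[g(Z'_t\oplus u)-g(Z_t)]\,dt+\E\, e^{-\gamma\theta}[G(Z'_\theta\oplus u)-G(Z_\theta)].
\end{equation}
The last bracket is nonnegative unless $\theta=\vartheta$. The inequality also holds with any smaller stopping time in place of $\theta$.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item There is a constant $R\ge|\bar w|+1$ such that idle states have $x(1)\ge-R$ for $i=\up$, and $x(0)\le R$ for $i=\dn$.
\item If $x$ is idle and $\|x'-x\|\le a$ with $0<a\le c$, then $G(x'\oplus Ca)>0$.
\item $|G(x')-G(x)|\le C\|x'-x\|\max\{\bar S(x),\bar S(x')\}$.
\item If $x$ is idle and on side $i$, and $2\sqrt\Delta\le d\le b$, then $G(x\oplus d)\ge-c\,g(x\oplus d)\,d^2$.
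\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $G^\up\le C$ when $x(1)\le3b$, because the content then never exceeds $3b$ plus the oscillation of $W$. Also $G^\dn(x)\le G^\dn(0)\le C$ when $x(0)\ge0$. By Assumption~\ref{a:h}, $g\le-c$ once $x(1)\le-C$ for $i=\up$, or $x(0)\ge C$ for $i=\dn$. Suppose that $G(x)>0$ and that $x$ lies a distance $d+1$ beyond this level. Stop when $G=0$ or $\omega\ge d$. Then \eqref{e:stop} and \eqref{e:exit} give $0<-c+C/d$, which bounds $d$.

2. This is monotonicity for $i=\dn$. For $i=\up$ it follows from \eqref{e:gap} if $x(1)\ge-3b$. Otherwise apply \eqref{e:comp} to $x+a$ and $x'$. The right side is at least $(cu-Ca)\E\theta$.

3. If either slack exceeds $b$, use \eqref{e:L1}. Otherwise both states are on side $i$, and \eqref{e:comp} and \eqref{e:theta} apply.

4. By continuity we may assume $G(x)>0$. Stop when $G=0$ or $|W|\ge d/2$. Every state visited is $\preceq x\oplus d$. So \eqref{e:stop} and \eqref{e:exit} give $0<g(x\oplus d)+Cd^{-2}G(x\oplus d)$.
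\end{proof}

Below we use \eqref{e:grow} with $R'=R+1$, along paths that are idle before $\theta$. For $i=\dn$ these paths start with content at least $\bar w-4b$. They therefore stay in the required range.

\section{Properties of the Optimal Cost Function}

\subsection{The Effect of Aging}

The first result says that aging moves the ordering boundary no faster than the noise does. The exponent $1/2$, with no logarithmic loss, is needed for Corollary~\ref{c:quiet}.

\begin{proposition}\label{p:mod}
Let $x(1)\le0$.
\begin{enumerate}
\item If $x$ is idle for orders, then $g^\up(x)-g^\up(\sigma_sx)\le C\sqrt s$.
\item Until the first disposal, the optimal policy satisfies $U_t-U_0\le\max_{u\le t}(C\sqrt u-W_u)$.
\item If $x(1)\ge-R$, $2\Delta\le s\le1$ and $1-s\le t<1$, then $|m(x)-m_t(\sigma_sx)|\le Cs^{1/4}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K\ge1$ be the least constant for which part 1 holds. It is finite because $s\ge\Delta$ and $g^\up$ is bounded when $-R\le x(1)\le0$. We bound $K$ in terms of itself.

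\emph{Step 1: growth of the orders.} For any $z$ with $z(1)\le0$, \eqref{e:stop} with $\rho^2=s\le1$ gives
\[
G^\up(z)\le Cs+\E G^\up(\sigma_sz+W_s)\le G^\up(\sigma_sz)+C\sqrt s .
\]
Let $x$ be idle. We claim that $G^\up(\sigma_sx+u)>0$ for $u>CK\sqrt s$. By \eqref{e:gap} we may assume $x(1)<-4b$. After a tiny upward shift we may also assume $G^\up(x)>0$. If $u\le b$, the right side of \eqref{e:comp} with $x'=\sigma_sx$ is at least $(cu-CK\sqrt s)\E\theta$. If $CK\sqrt s>b$, multiply $C$ by $R/b$ and use \eqref{e:gap}. This proves the claim.

Now start from $\sigma_sx$, and suppose that an order is placed at a time $t$ before the first disposal. Then $X_t\succeq\sigma_{s+t}x+W_t+U_t$ and $G^\up(X_t)=0$. So $W_t+U_t\le CK\sqrt{s+t}$, and until the first disposal
\begin{equation}\label{e:U}
U_t\le\max_{u\le t}\big(CK\sqrt{s+u}-W_u\big).
\end{equation}
A disposal requires $W$ to oscillate by more than $b$. Hence $\E U_t\le CK\sqrt{s+t}$ for $t\le1$.

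\emph{Step 2: reduction to disposals.} Let $-R\le x(1)\le0$ and $x'=\sigma_sx$, with $2\Delta\le s\le1$. We have
\begin{equation}\label{e:chain}
m_{1-\Delta}(x')-C\sqrt\Delta\le m(\sigma_{s-\Delta}x)\le m(x)\le m_{1-s}(x')+C\sqrt s .
\end{equation}
The first inequality is Lipschitz continuity and the second is monotonicity. For the third, condition on the state at time $s$. It equals $x'+W_s$, minus disposals, plus orders due after $1-s$. By Lemma~\ref{l:lattice}, both changes lower $m_{1-s}$.

In the rest of the proof $U,D,X$ are optimal from $x'$, and $U$ is frozen at time $1$. Nothing arrives during $(1-s,1)$. So for $1-s\le t<1$,
\begin{equation}\label{e:mt}
|m_t(x')-m_{1-s}(x')|\le C\sqrt s+C\,\E[D_{1-\Delta}-D_{1-s}].
\end{equation}

\emph{Step 3: disposals while nothing arrives.} Take $i=\dn$. Let $z$ be the boundary point of $X_{1-s}$, and put
\[
\alpha=\max\{w:G(\sigma_{s-\Delta}z-w)=0\}.
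\]
If no order is placed during $(1-s,1)$, then $D_{1-\Delta}-D_{1-s}$ is at most $\alpha$ plus the oscillation of $W$ there. If both an order and a disposal occur, then $W$ oscillates by more than $b$. Thus $\E[D_{1-\Delta}-D_{1-s}]\le\E\alpha+C\sqrt s$.

We bound $\alpha$ with $z$ held fixed. Since $z$ is constant on $[0,s)$, we have $z(0)-\alpha\ge\bar w$. Hence $\alpha\le C$. Put $d=(\alpha\wedge b)/2$. If $d\ge2\sqrt\Delta$, Lemma~\ref{l:basic}(4) gives $G(z-d)\ge cd^3$.

Let $v=\sigma_{s-\Delta}z-z$, so that $\int_0^tv\le sU_t$. Fix $N\ge1$ and put $F=\sup_{t\ge Ns}sU_t/t$. For $\theta=\theta(z-d)$, use \eqref{e:theta} before time $Ns$ and the definition of $F$ afterwards. This gives
\[
\E\int_0^\theta v\,dt\le Cd\sqrt s\,U_{Ns}+F\,\E\theta .
\]
By \eqref{e:L1}, the last bracket in \eqref{e:comp} is at least $-CsU_1$. Take $u=C(F+sU_1)$. If $u\le d$, then \eqref{e:comp} yields
\[
0=G(\sigma_{s-\Delta}z-d-u)\ge cd^3-Cd\sqrt s\,U_{Ns}.
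\]
In every case, therefore,
\begin{equation}\label{e:alpha}
\alpha\le Cd\le C\big[(\sqrt s\,U_{Ns})^{1/2}+F+sU_1+\sqrt\Delta\,\big].
\end{equation}

\emph{Step 4: conclusion.} If $x$ is idle, Step 1 and a sum over dyadic times give $\E F\le CK\sqrt{s/N}$. Then \eqref{e:chain}--\eqref{e:alpha} give
\[
K\le C\big(1+K^{1/2}N^{1/4}+KN^{-1/2}\big).
\]
Choosing $N$ to be a large constant shows that $K\le C$. This is part 1. Part 2 is \eqref{e:U} with $s=0$, applied from $X_0$. For part 3, take $N=1/s$ in \eqref{e:alpha} and use $\E U_1\le C$.
\end{proof}

\begin{corollary}\label{c:quiet}
Fix $c_0>0$, and let $x(1)\le0$ and $\sqrt\Delta\le\lambda\le1$. With probability at least $1-C\lambda^c$, the optimal policy satisfies $U_s-U_0\le c_0\sqrt s$ for some $s\in[\lambda,\sqrt\lambda]$. The constants depend on $c_0$.
\end{corollary}

\begin{proof}
Let $s_0=\lambda$ and $s_{j+1}=M\max\{s_j,\max_{t\le s_j}W_t^2\}$, where $M$ is a large constant. The contribution of $[0,s_j]$ to the bound in Proposition~\ref{p:mod}(2) is at most $c_0\sqrt{s_{j+1}}/2$. Condition on the walk up to $s_j$, and suppose that $s_{j+1}\le1$. By scaling and Donsker's theorem, the later increments keep the bound below $c_0\sqrt{s_{j+1}}$ up to time $s_{j+1}$ with probability at least some $p_0>0$.

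Also $\E(s_j\wedge1)\le C^j\lambda$. For $J=\lfloor c\log(1/\lambda)\rfloor$, Markov's inequality gives $\pr(s_J>\sqrt\lambda)\le\lambda^{1/4}$. The probability that $s_J\le\sqrt\lambda$ and all $J$ trials fail is at most $(1-p_0)^J$. A disposal before time $\sqrt\lambda$ has probability at most $Ce^{-c/\sqrt\lambda}$.
\end{proof}

\subsection{Second-Order Regularity}

Complementarity says that $\langle G(X),Y\rangle=0$ along an optimal path. The next result says that it nearly holds between the optimal paths of nearby states. The easy bound is of order $a^2$; the gain in the exponent is what matters.

\begin{proposition}\label{p:cross}
Let $x\pm v$ be states with $\|v\|\le a$ and $\Delta^{1/6}\le a\le c$. Let $Y^\pm,X^\pm$ be optimal from $x\pm v$. Then $\langle G(X^+),Y^-\rangle\le CB^2a^{17/8}$.
\end{proposition}

\begin{proof}
Fix the type $i$. By Lemma~\ref{l:lattice}, the two policies and the two states differ by at most $4a$ at all times. Parts 2 and 3 of Lemma~\ref{l:basic} give
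\begin{equation}\label{e:crude}
S(X^+_t)\le Ca\quad\text{and}\quad G(X_t^+)\le Ca^2\qquad\text{whenever }dY^-_t>0 .
\end{equation}
Put $\tau=a^{7/4}$, $r=a^{1/4}$ and $\rho=a^{5/8}$. Cut time into blocks of length $\tau$. We may discard the times $t$ for which $W$ oscillates by $b$ on $[t-\tau,t]$. We split the remaining times with $dY_t^->0$ into three classes.

\emph{Class 1: $Y^+$ has not increased during $[t-\tau,t]$.} Within one block, these times precede the first increase of $Y^+$. So $Y^-$ increases by at most $Ca$ over them.

After any increase of $Y^-$, the walk $\omega$ falls by $\sqrt\tau$ over the next $\tau$ units of time with probability at least $c$. In that case $Y^-$ must increase by $c\sqrt\tau$, by Lemma~\ref{l:basic}(2), because $X^-$ stays idle. By \eqref{e:mom}, the expected discounted number of blocks in which $Y^-$ increases is thus at most $CB/\sqrt\tau$. This class contributes at most $CBa^3/\sqrt\tau=CBa^{17/8}$.

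\emph{Class 2: $i=\dn$ and the block is crowded.} Call the block $[t_0,t_1)$ \emph{crowded} if $A^-$ increases by more than $r$ on $[t_0-\tau,t_0+3\rho^2]$. This is known at time $t_0$. The expected discounted number of crowded blocks is at most $CB\rho^2/(\tau r)$.

Write $\delta$ for the difference between the two solutions, and put $I_t=\delta D_t-\delta D_{t_0-\Delta}$. We have $\delta G_t=\Delta\,\delta g_t+e^{-\gamma\Delta}\E_t\,\delta G_{t+\Delta}$. Summation by parts gives
\[
\E_{t_0}\sum_{t_0\le t<t_1}e^{-\gamma t}\,\delta G_t\,d(\delta D)_t
=\E_{t_0}\Big[\int_{t_0}^{t_1}e^{-\gamma t}\,\delta g_t\,I_t\,dt+e^{-\gamma t_1}\delta G_{t_1}I_{t_1-\Delta}\Big].
\]
By complementarity, each summand on the left equals $-e^{-\gamma t}[G(X^+_t)dD^-_t+G(X^-_t)dD^+_t]$. On the right, $|\delta g|$ and $|I|$ are at most $Ca$, and $I=0$ if neither policy disposes in the block. If one does, both slacks at $t_1$ are at most $Ca$ plus the oscillation of $W$ over the block. By Lemma~\ref{l:basic}(3), the block therefore contributes at most $Ce^{-\gamma t_0}a^2\sqrt\tau$. This class contributes at most $CBa^2\rho^2/(r\sqrt\tau)=CBa^{17/8}$.

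\emph{Class 3: all other times.} Let $u\in[t-\tau,t]$ be the last time at which $Y^+$ increased. Neither policy makes an adjustment of the other type during $[t-\tau,t]$. Put
\[
S=S(X^+_t),\qquad \zeta=a^{17/8}\big(B+\max_{s\le t}|W_s|+U^-_t+D^-_t\big).
\]
We show that $G(X^+_t)\le C\zeta$. By \eqref{e:mom}, this finishes the proof. If $S<2\sqrt\Delta$, then $G(X_t^+)\le C\sqrt\Delta\le Ca^3$, so assume that $S\ge2\sqrt\Delta$.

First, aging by $\tau$ has little effect. Let $z$ be an idle translate of $X^-_u$ or of $X^+_t$, on side $i$. Then
\begin{equation}\label{e:calm}
g(z)-g(\sigma_\tau z)\le Cr,\qquad\text{and}\qquad G(z)-G(\sigma_\tau z)\le C\zeta\ \text{ if }S(z)\le Ca .
\end{equation}
The first bound is Proposition~\ref{p:mod}(1) for $i=\up$. For $i=\dn$ it holds because the block is not crowded. For the second bound use \eqref{e:comp} at scale $\rho$, with \eqref{e:theta}. The integral term is at most $Ca\rho\sqrt\tau$ for $i=\up$. For $i=\dn$ it is at most
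\[
Ca\int_0^{\rho^2}\frac{z(s+\tau)-z(s)}{\sqrt{s+\Delta}}\,ds\le Ca\sqrt\tau\,r .
\]
By \eqref{e:L1}, the terminal term is at most $C(a/\rho)\,\tau\,(z(1)-z(0))$. Each of these is at most $C\zeta$.

Next, $G(X^+_u)=0$ and $X^+_t\preceq X^+_u\oplus(\omega_t-\omega_u)$. Hence $S\le\omega_t-\omega_u$. Let $z$ be the boundary point of $X^-_u$. Then
\[
X^-_t\succeq\sigma_\tau X^-_u\oplus S\succeq\sigma_\tau z\oplus S ,
\]
and so $G(\sigma_\tau z\oplus S)=0$. By \eqref{e:calm}, $G(z\oplus S)\le C\zeta$. Lemma~\ref{l:basic}(4) now gives $-g(z\oplus S)S^2\le C\zeta$. Moreover,
\[
g(z\oplus S)\le g(X^-_u)+Ca\le g(X^-_t)+Cr\le g(X^+_t)+Cr .
\]
Since $rS^2\le C\zeta$, we obtain
\begin{equation}\label{e:prod}
-g(X^+_t)\,S^2\le C\zeta .
\end{equation}

Finally, round $S$ up to a multiple $S'$ of $\sqrt\Delta$. Apply \eqref{e:stop} from $X^+_t\ominus S'$, where $G=0$. Stop at time $S'^2\le\tau$, or earlier if $|\omega|=S'$. Along the way $g\ge g(X^+_t)-Cr$. With probability at least $c$ the walk stops at $\omega=S'$, and there $G\ge G(\sigma_\tau X^+_t)$. Thus
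\[
G(\sigma_\tau X^+_t)\le C\big(Cr-g(X^+_t)\big)^+S^2\le C\zeta
\]
by \eqref{e:prod}. One more use of \eqref{e:calm} gives $G(X^+_t)\le C\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:reg}]
Let $a=\|v\|$. Let $Y^0,H^0,X^0$ be optimal from $x$. Let $\bar Y,\bar H,\bar G,\bar f$ be the averages of $Y^\pm,H^\pm,G(X^\pm),h'(H^\pm)$. Then $\bar H$ is the content from $x$ under $\bar Y$. Apply \eqref{e:dual} at the three optimal solutions, with $Y'=\bar Y$ and $Y''=Y^0$. By complementarity and $G\ge0$,
\begin{align*}
\E\int_0^\infty e^{-\gamma t}(\bar f-h'(H^0))(\bar H-H^0)\,dt
&=\langle\bar G-G(X^0),\bar Y-Y^0\rangle\\
&\le\langle\bar G,\bar Y\rangle
=\tfrac14\langle G(X^+),Y^-\rangle+\tfrac14\langle G(X^-),Y^+\rangle .
\end{align*}
We have $|\bar f-h'(\bar H)|\le Ca^2$ and $|\bar H-H^0|\le Ca$. Since $h'$ is increasing and Lipschitz,
\[
(h'(\bar H)-h'(H^0))(\bar H-H^0)\ge c\,|h'(\bar H)-h'(H^0)|^2 .
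\]
For $\Delta^{1/6}\le a\le c$, Proposition~\ref{p:cross} therefore gives $\E\int e^{-\gamma t}|\bar f-h'(H^0)|^2dt\le CB^2a^{17/8}$. For other $a$ we use $|\bar f-h'(H^0)|\le Ca$. By Lemma~\ref{l:lattice}(2),
\begin{equation}\label{e:three}
|\partial_zV(x+v)+\partial_zV(x-v)-2\partial_zV(x)|\le CB\|z\|\big(\|v\|^{17/16}+\Delta^{1/6}\big).
\end{equation}
Now let $\Delta\to0$. The last assertion of the theorem is the standard fact that a continuous function on an interval whose second differences are $O(a^{17/16})$ is $C^{1,1/16}$.
\end{proof}

\section{Computing a Near-Optimal Policy}

\subsection{Oracles}

The algorithm estimates the triple
\[
\Phi(x)=\Big(G^\up(x),\ \ G^\dn(x)+\int_0^1e^{-\gamma t}\E h'(x(t)+W_t)\,dt,\ \ g^\up(x)\Big).
\]
The first two entries are needed for $|x(1)|\le R+1$, and the third for $-R\le x(1)\le0$. The added integral is explicit. It removes the dependence on very negative values of $x$, as the following lemma shows. The proof is in the Appendix.

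\begin{lemma}\label{l:limit}
As $\Delta\to0$, $\Phi$ has a limit $\Phi^*$, and $|\Phi(x)-\Phi^*(x)|\le CB^3\Delta^c$. For $R'\ge R+1$ we have $|\Phi^*(x)-\Phi^*(x\vee(-R'))|\le Ce^{-cR'}$.
\end{lemma}

An \emph{$\eps$-oracle} is a randomized routine that, at every state in the domain, returns $\Phi^*(x)$ to within $\eps$ with probability at least $3/4$. Taking medians of $O(\log(1/\eps))$ calls reduces the failure probability to any fixed power of $\eps$.

For every fixed $\eps_0$ there is an $\eps_0$-oracle with constant running time. Indeed, by Lemma~\ref{l:limit} it suffices to know $\Phi(x\vee(-R'))$ for fixed $R'$ and $\Delta$. This is a Lipschitz function on a compact finite-dimensional set, and can be tabulated in advance.

\subsection{A Policy Built from Estimates}

Let $\eps$ be small, let $\eps^2\le\eta_0\le\eps$, and let $\Delta\le\eps^8$. Suppose that we have lower estimates
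\begin{equation}\label{e:est}
g^\up-4\eps\le\hat g^\up\le g^\up,\qquad G^i-4\eta_0\le\hat G^i\le G^i
\end{equation}
on the domain of $\Phi$. They may be random and may be drawn afresh at each use, independently of the future noise. We \emph{certify} states as follows.

\emph{Orders.} A state with $x(1)\ge-4b$ is certified, and one with $x(1)<-R$ is not. Otherwise solve an optimal stopping problem for $Z_t=\sigma_tx+W_t$, discounted at rate $\gamma$, up to the time $\vartheta$ at scale $\rho=(\eta_0/\eps)^{1/2}$. The running reward is $\hat g^\up$. One may stop at any time with payoff $0$, and must do so if the position falls below $-R$. Otherwise, reaching $\vartheta$ pays $(\hat G^\up)^+$. Certify $x$ if the value is positive.

\emph{Disposals.} A state with $x(1)\le4b$ is certified. Otherwise solve the same kind of problem with the exact running reward $g^\dn$. The problem ends at time $1$ or when the position first becomes nonpositive. The payoff there is $(\hat G^\dn)^+$, except at constant states above $R$, where it is the true value $0$. Certify $x$ if the value is positive.

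Each problem is solved by backward induction on $O(\Delta^{-2})$ points $(t,W_t)$. The policy $\pi(\eps,\eta_0)$ orders if the position is below $-4b$, and disposes if it is above $4b$. In both cases it uses the least multiple of $\Delta$, possibly zero, that leads to a certified state. It is banded even if the estimates are wrong.

\begin{lemma}\label{l:policy}
Under \eqref{e:est}, put $\eta=\eps^{3/4}\eta_0^{1/4}$. Every state $X_t$ of $\pi(\eps,\eta_0)$ has $G^\up>0$ and $G^\dn>0$. After an order, $S^\up\le C\eps$ and $G^\up\le C\eta^2$. After a disposal, $S^\dn\le C\eta_0$ and $G^\dn\le C\eta_0^2$. The cost from $x$ is at most $V(x)+C(1+|x(1)|)\eta^2$.
\end{lemma}

\begin{proof}
By \eqref{e:gap} and \eqref{e:stop}, certified states have $G>0$.

Suppose that $x$ is not certified for orders and $G^\up(x-w)>0$. Use the rule $\theta=\theta(x-w)$ in the stopping problem of $x$. By \eqref{e:grow} and \eqref{e:theta}, it earns at least
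\[
G^\up(x-w)+(cw-C\eps-C\eta_0/\rho^2)\,\E\theta .
\]
This is positive for $w=C\eps$, so $S^\up(x)\le C\eps$. The rule $\theta(x)$ also earns nothing positive. Hence $G^\up(x)\le C\eps\,\E\theta(x)\le C\eps^2\rho=C\eta^2$.

Suppose that $x$ is not certified for disposals. Then $x(0)\ge\bar w$, since otherwise a single step earns a positive amount. If $G^\dn(x+w)>0$, continue until $G^\dn(Z_t+w)=0$ or the problem ends. With $\theta=\theta(x+w)$, the shift by $w$ gains at least $cw\,\E\theta$. The end of the problem is reached with probability at most $C\,\E\theta$. So $S^\dn(x)\le C\eta_0$, and Lemma~\ref{l:basic}(3) gives $G^\dn(x)\le C\eta_0^2$.

A state reached by an adjustment is within $\Delta$ of an uncertified state. It therefore satisfies the same bounds, by Lemma~\ref{l:basic}(2) and \eqref{e:L1}.

Finally, doing nothing is optimal at each $X_t$. Telescoping the Bellman equation shows that the excess cost is the discounted sum, over all adjustments, of the integral of $G$ along the adjustment. By monotonicity this is at most $\langle G(X),Y\rangle$. Now use \eqref{e:mom}.
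\end{proof}

\subsection{The Error in the Disposals}

Taking $\eta_0\ll\eps$ improves the cost of the policy, but the bound on its ordering boundary remains $C\eps$. We now show that the disposals during the first lead time are nevertheless more accurate than $\eps$. The key is that the disposal boundary ignores brief errors in the arrivals, provided that they begin at the start of a quiet period.

\begin{lemma}\label{l:ant}
There is $c_0>0$ with the following property. Let $x$ be idle for disposals, with $x(0)\ge\bar w-b$. Let $x+v$ be a state such that
\[
0\le v\le\eps',\qquad v=0\text{ on }[0,t_0),\qquad \int_0^1v\,dt+v(1)\le\eta',
\]
where $t_0\le1$. Suppose that $x(t_0+s)-x(t_0)\le c_0\sqrt s$ for some $s\in[\sqrt\Delta,1/2]$. Put $d=C(s^{-1}\sqrt{\eps'\eta'}+\eta'+\sqrt\Delta)$. If $d\le b$, then $G^\dn(x+v-d)>0$.
\end{lemma}

\begin{proof}
Take $i=\dn$. By \eqref{e:gap} we may assume $x(1)\ge3b$. Let $z$ denote a translate of $\sigma_{t_0}x$.

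We first show that $G(z)>0$ if $z(0)\le\bar w+c_0\sqrt s$. Let $\theta'$ be the smaller of $s$ and the first time $W\ge c_0\sqrt s$. Since $H_t\le z(t)+W_t$ for $t<1$ and $G\ge0$,
\[
G(z)\ge\E\int_0^{\theta'}e^{-\gamma t}\big[h'(\bar w)-h'(z(t)+W_t)\big]dt .
\]
The integrand is at least $-Cc_0\sqrt s$, and $\E\theta'\le Cc_0s$. With probability at least $cc_0$, the walk spends time $s/2$ below $-\sqrt s/2$ before $\theta'$. There the integrand is at least $c\sqrt s$. Hence $G(z)\ge(cc_0-Cc_0^2)s^{3/2}>0$ for small $c_0$.

Now let $z(1)\ge0$, $z(0)\ge\bar w-4b$ and $S(z)\ge2\sqrt\Delta$. Its boundary point $\bar z$ has content at least $\bar w+c_0\sqrt s$. Put $d_1=S(z)\wedge(c_0\sqrt s/2)$. Lemma~\ref{l:basic}(4) and \eqref{e:comp} give
\[
c\sqrt s\,d_1^2\le G(\bar z-d_1)\le Cd_1\E\theta(\bar z-d_1)\le Cd_1\E\theta(z).
\]
So $\E\theta(z)\ge cs\,(S(z)\wedge1)$. With $\tilde v=\sigma_{t_0}v$, \eqref{e:theta} then gives
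\[
\E\int_0^{\theta(z)}\tilde v\,dt\le C(S(z)\wedge1)\int_0^1\frac{\tilde v(t)}{\sqrt{t+\Delta}}\,dt\le Cs^{-1}\sqrt{\eps'\eta'}\;\E\theta(z).
\]
By \eqref{e:L1}, the last bracket in \eqref{e:comp} is at least $-C\eta'$. So $G(z+\tilde v-d_0)\ge G(z)$, where $d_0=C(s^{-1}\sqrt{\eps'\eta'}+\eta')$. Applying this to $z-2\sqrt\Delta$ gives
\begin{equation}\label{e:shift}
G(z+\tilde v-d_0-2\sqrt\Delta)\ge G(z)
\end{equation}
whenever $G(z)>0$, $z(1)\ge b$ and $z(0)\ge\bar w-3b$.

Finally, apply \eqref{e:comp} to $x-\sqrt\Delta$ and $x-\sqrt\Delta+v$, with $u=d_0+2\sqrt\Delta$ and the stopping time $\theta\wedge t_0$. Before $t_0$ the perturbation $v$ does not affect $g$. On $\{\theta>t_0\}$ the last bracket is nonnegative by \eqref{e:shift}. On $\{\theta=\vartheta\le t_0\}$ it is at least $-C\eta'$. This event has probability at most $C\,\E(\theta\wedge t_0)$, so its contribution is absorbed by the gain $cd_0\E(\theta\wedge t_0)$. Thus $G(x+v-d_0-3\sqrt\Delta)\ge G(x-\sqrt\Delta)>0$.
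\end{proof}

\begin{proposition}\label{p:stab}
Assume \eqref{e:est} and $-R\le x(1)\le0$. Write $\delta$ for the difference between $\pi=\pi(\eps,\eta_0)$ and the optimal policy, both started from $x$. Then $\E|\delta D_{1-\Delta}|\le C\eps(\eta_0/\eps)^c$.
\end{proposition}

\begin{proof}
Unmarked processes are the optimal ones. We have $X^\pi_t(u)-X_t(u)=\delta U_{t+u-1}-\delta D_t$. Let $\eta$ be as in Lemma~\ref{l:policy}.

\emph{Step 1: a uniform bound.} Both $\delta U$ and $\delta D$ stay nonnegative. At the first time one of them became negative, the optimal policy would make an adjustment of that type only. For that type $X_t\succeq X^\pi_t$. This gives $0=G(X_t)\ge G(X_t^\pi)>0$, which is impossible.

If $\delta U$ reaches a new maximum at $t$, then $\pi$ orders at $t$, and $X^\pi_t\succeq X_t+\delta U_t-\delta D_t$. Since $X_t$ is idle and $S^\up(X^\pi_t)\le C\eps$, we get $\delta U_t\le\delta D_t+C\eps$. In the same way, $\delta D_t\le\max_{u\le t}\delta U_u+C\eps$ at each new maximum of $\delta D$. So on $[0,1]$,
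\[
0\le\delta U,\ \delta D\le\eps':=C\eps(N+1),
\]
where $N$ counts the switches of $\pi$ between ordering and disposing. Each switch needs a move of $6b$ by $W$, so $\E N^2\le C$.

Put $\lambda=(\eta/\eps)^{1/8}$. We may assume $\lambda\le1/4$, since otherwise the proposition follows from the last bound. Let $\mathcal G$ be the event that $W$ oscillates by less than $b$ on every subinterval of $[0,1]$ of length $\lambda$. Then $\pr(\mathcal G^c)\le Ce^{-c/\lambda}$. On $\mathcal G$ we have $N\le1/\lambda$ and $\eps'\le b/2$.

\emph{Step 2: an integral bound.} By \eqref{e:dual}, the excess cost of $\pi$ is at least
\[
\E\int_0^\infty e^{-\gamma t}[h(H^\pi)-h(H)-h'(H)\delta H]\,dt .
\]
By Lemma~\ref{l:policy} and $h''>0$, the variable $L=\int_0^2\one\{|H_t|\le R+1\}|\delta H_t|\,dt$ therefore satisfies $\E L\le C\eta$.

Call $t<1$ \emph{low} if both positions are nonpositive at $t$. Given a low time, $W$ oscillates by less than $b$ on $[t,t+1]$ with probability at least $c$. Then neither policy disposes, $|H_{t+1}|\le R+1$, and $\delta H_{t+1}=\delta U_t-\delta D_t$. Hence
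\[
L'=\int_0^1\one\{t\text{ low}\}\,|\delta U_t-\delta D_t|\,dt\qquad\text{satisfies}\qquad \E L'\le C\eta .
\]
Now work on $\mathcal G$. After a disposal by either policy, the next $\lambda$ units of time are not low, and $\bar w-2b\le H\le R$ throughout them. Also $\delta H=-\delta D$ before time $1$. Looking back to the last disposal, we get $\delta D_t\le L/\lambda$ at low times. So the integral of $\delta U$ over the low times is at most $L'+L/\lambda$.

After an order by either policy, the next $\lambda$ units of time are low. Looking back to the last order, we get $\delta U_t\le(L'+L/\lambda)/\lambda$ at times that are not low. Put $\eta'=3(L'+L/\lambda)/\lambda$. Then $\E\eta'\le C\eta/\lambda^2$, and on $\mathcal G$
\[
\int_0^1\delta U_u\,du+\delta U_t\le\eta'\qquad\text{whenever $t<1$ is not low.}
\]

\emph{Step 3: the last disposal.} Intersect $\mathcal G$ with the event of Corollary~\ref{c:quiet}. The complement contributes at most $C\eps\lambda^c$, by Step 1. If $\pi$ makes no disposal before time $1$, then $\delta D_{1-\Delta}=0$. Otherwise let $t<1$ be its last one, so that $\delta D_{1-\Delta}\le\delta D_t$.

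Apply Lemma~\ref{l:ant} to $X_t$, with $v(u)=\delta U_{t+u-1}$ for $u\le1$ and $t_0=1-t$. Its hypotheses hold because $t$ is not low, $X_t(0)\ge X^\pi_t(0)\ge\bar w-C\eta_0$, and
\[
X_t(t_0+s)-X_t(t_0)\le U_s-U_0\le c_0\sqrt s .
\]
We have $X^\pi_t=X_t+v-\delta D_t$ and $S^\dn(X^\pi_t)\le C\eta_0$. Hence $\delta D_t\le d+C\eta_0$. If $d>b$, this bound holds by Step 1. Since $s\ge\lambda$, taking expectations gives
\[
\E|\delta D_{1-\Delta}|\le C\eps\lambda^c+C\lambda^{-2}\sqrt{\eps\eta}\le C\eps(\eta_0/\eps)^c.\qedhere
\]
\end{proof}

\subsection{The Recursion}

\begin{proposition}\label{p:rec}
There are constants $c,C,\eps_0>0$ such that, for $\eps\le\eps_0$, an $\eps$-oracle with running time $Q$ yields an $\eps^{1+c}$-oracle with running time at most $\eps^{-C}(Q+1)$.
\end{proposition}

\begin{proof}
Let $R'=\log^2(1/\eps)$, and let $\Delta$ be of order $\eps^M$ for a large constant $M$. On input $x$, first replace $x$ by $x\vee(-R')$. By Lemma~\ref{l:limit}, this truncation and the passage from $\Phi^*$ to $\Phi$ each cause an error of at most $\eps^2$. The same holds for the passage to $\Phi$ at every state of norm at most $3/\eps$.

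\emph{Running a policy.} We run policies up to time $R'$, and abandon a run if the state has norm above $1/\eps$ before an adjustment. By \eqref{e:mom}, the probability of abandoning is smaller than any power of $\eps$, and so is the discounted cost after time $R'$. Each run makes $\mathrm{poly}(1/\eps)$ queries, all at states of norm at most $3/\eps$. We obtain \eqref{e:est} from median answers by computing the explicit integral in $\Phi$ and subtracting the error margin.

For the analysis, replace each answer that violates \eqref{e:est} by the exact value. Use exact values also after the end of the run. This ideal policy satisfies \eqref{e:est} surely. It agrees with the actual run except with probability at most $\eps^{10}$. Averages of $\eps^{-5}$ independent runs therefore estimate its expected cost, or its $\E h'(H_{1-\Delta})$, to within $\eps^2$ with probability tending to one.

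\emph{First pass.} By Lemma~\ref{l:policy}, simulating $\pi(\eps,\eps)$ estimates $V$ to within $C\eps^2$ at states with bounded position and norm at most $R'+1$. Let $\phi(u)=V(x+uz)$ with $z\in\{e,1\}$. Then
\[
\frac{4\phi(a)-\phi(2a)-3\phi(0)}{2a}-\phi'(0)=\frac1a\int_0^a[2\phi'(u)-\phi'(2u)-\phi'(0)]\,du .
\]
By \eqref{e:three}, the right side is $O(R'a^{17/16})$ for $a=\eps^{32/33}$. The simulation error adds $O(\eps^2/a)$. The total is $O(R'\eps^{34/33})$. We thus obtain an oracle for the first two entries of $\Phi^*$ with accuracy $\eta_0=\eps^{41/40}$.

\emph{Second pass.} Run $\pi(\eps,\eta_0)$ from $\sigma_\Delta x$. Take $\hat G$ from the oracle just built, and $\hat g^\up$ from the old oracle. By Proposition~\ref{p:stab}, the average of $h'(H_{1-\Delta})$ estimates $m(x)$, and hence $g^\up(x)$, to within $C\eps^{1+c}$. After decreasing $c$ and $\eps_0$, the constant factor can be dropped.

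Each pass uses $\mathrm{poly}(1/\eps)$ queries and other operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:alg}]
Start from a tabulated $\eps_0$-oracle, and put $\eps_{j+1}=\eps_j^{1+c}$. By Proposition~\ref{p:rec}, there is an $\eps_j$-oracle whose running time is at most a constant times
\[
\prod_{l<j}2\eps_l^{-C}\le2^j\eps_j^{-C/c}.
\]
Let $j$ be the first index with $\eps_j\le(\eps/(CB))^2$. Then $1/\eps_j$ and $2^j$ are bounded by a polynomial in $B/\eps$.

Run $\pi(\eps_j,\eps_j)$ from $x$ as in the last proof, without truncating $x$. Do nothing after the run ends or is abandoned. The actual and the ideal policies are both banded, so \eqref{e:mom} bounds the second moments of their costs. By Lemma~\ref{l:policy}, the actual cost is therefore at most $V(x)+CB\eps_j^2+CB^2\eps_j^5$. Lemma~\ref{l:transfer} converts this policy into one for the Brownian problem, which proves part 2. Averaging polynomially many simulated runs proves part 1.
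\end{proof}

\section{Conclusions and the Case of Two Lead Times}

We have shown that a singular control problem whose state is a function can be solved in polynomial time, and that its optimal cost satisfies smooth fit in every direction.

Suppose now that disposals also have a lead time, with $0<\ell^\dn<\ell^\up$, and that the content may be negative. The reduction in \cite[Section 7]{XZZ} changes the cost of every policy by the same constant. It leads to the present model with $\ell=\ell^\up-\ell^\dn$ and holding cost $\tilde h(y)=e^{-\gamma\ell^\dn}\E h(y+\mathcal N)$, where $\mathcal N$ is the Brownian increment over time $\ell^\dn$. If $h$ is convex, Lipschitz and not affine, then $\tilde h''$ is positive, bounded and Lipschitz. Both theorems thus apply whenever $\tilde h$ meets the slope conditions and Assumption~\ref{a:gap}. In this case they cover the usual linear holding and backlog costs.

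Three limitations remain. The exponent $p$ depends on the model and is very large, so Theorem~\ref{t:alg} is a complexity bound and not a practical method. We do not treat overlapping adjustment regions. Nor do we treat a kink or a hard constraint in $h$ when disposals are instantaneous.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{l:transfer}]
Doing nothing costs at most $CB^2$ in either model, so we need only consider policies with cost at most $CB^2$. Replace such a policy by $(U\wedge M,D\wedge M)$. The new content lies between $H_t$ and $x(t)+W_t$. It differs from $H_t$ only if $U_t\vee D_t>M$, which has probability at most $Ce^{\gamma t}B^2/M$. By convexity of $h$ and the Cauchy--Schwarz inequality, the cost rises by at most $CB^3M^{-1/2}$.

Let $T_t$ be the Brownian time of the observation that is assigned the periodic time $t$. A periodic policy becomes a Brownian one by making its time-$t$ adjustment at $T_t$. A Brownian policy $Y$ gives the periodic policy $Y_{T_t}$. The extra information in the latter is independent of the later steps of the walk, so by Jensen's inequality it cannot bring the cost below $V$.

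The increments of $T$ are i.i.d.\ with mean $\Delta+O(\Delta^2)$ and variance $O(\Delta^2)$. Put $t^*=\log^2(1/\Delta)$. Outside an event of probability $C\Delta^c$, we have $|T_t-t|\le\Delta^{1/4}$ for $t\le t^*$, and the Brownian motion moves by at most $\Delta^{1/12}$ over any time $2\Delta^{1/4}$ before $t^*+1$. On the good event, a monotone process bounded by $M$ and its time-changed version differ by at most $CM\Delta^{1/4}$ in $L^1[0,t^*]$. Sampling $x$ on the grid changes it by at most $CB\Delta$ in $L^1$.

Write the adjustment cost as a discounted integral of $k^\up U+k^\dn D$, and use $|h'(y)|\le C(1+|y|)$. The two costs then differ by at most $C(B+M)^2\Delta^c$. This includes the bad event and the times after $t^*$. Taking $M$ to be a small power of $1/\Delta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:limit}]
Put $\tilde V(x)=V(x)-\int_0^1e^{-\gamma t}\E h(x(t)+W_t)\,dt$, and define $\tilde V^*$ likewise. By Lemma~\ref{l:transfer} and its proof, $|\tilde V-\tilde V^*|\le CB^3\Delta^c$.

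The first two entries of $\Phi$ are $k^\up+\partial_e\tilde V$ and $k^\dn-\partial_1\tilde V$. Let $z_s=\one_{[1-s,\infty)}$. Proposition~\ref{p:mod}(3) and Lemma~\ref{l:lattice}(2) give
\[
m(x)=\E h'(x(1)+W_1)+\frac{(\partial_{z_s}-\partial_e)\tilde V(\sigma_sx)}{\int_{1-s}^1e^{-\gamma t}dt}+O(s^{1/4}).
\]
Each of these derivatives is within $Ca$ of the forward difference quotient with step $a$. Suppose that the values of $\tilde V$ involved are changed by at most $\xi\le1$. Taking $a=\xi^{1/2}$ and $s$ of order $\xi^{1/4}$ shows that the resulting expression for $\Phi$ changes by at most $C\xi^{1/16}$. Comparing a period $\Delta$ with any smaller one proves convergence, at the stated rate.

For the second claim, let $|x(1)|\le R+2$ and $t<1$. The derivative of $\tilde V$ with respect to $x(t)$ is
\[
\Delta e^{-\gamma t}\,\E[h'(x(t)+W_t-D_t)-h'(x(t)+W_t)],
\]
which is at most $C\Delta\,\E D_t$ in absolute value. A disposal leaves the content at least $\bar w$. So $D_t>0$ requires $x(t)+\max_{u\le1}W_u\ge\bar w$. By \eqref{e:mom} and the sub-Gaussian tail of this maximum, $\E D_t\le Ce^{x(t)}$.

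Integrate along the segment from $x$ to $x\vee(-R')$. This shows that the truncation changes $\tilde V$ by at most $Ce^{-R'}$. The same holds at the aged and shifted states that appear in the difference quotients. Now take $\xi=Ce^{-R'}$ above and let $\Delta\to0$.
\end{proof}

\end{document}
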